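\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\eV}{\mbox{~eV}}
\newcommand{\MeV}{\mbox{~MeV}}
\newcommand{\GeV}{\mbox{~GeV}}
\newcommand{\TeV}{\mbox{~TeV}}
\newcommand{\PeV}{\mbox{~PeV}}
\newcommand{\s}{\mbox{~sec}}
\newcommand{\R}{{\cal R}}
\newcommand{\Neff}{\Delta N_{\rm eff}}

\begin{document}

\title{Right-Handed Sneutrino as Cold Dark Matter
from PeV-Scale Superparticles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If neutrinos are purely Dirac, right-handed sneutrino cold dark matter
can be produced by the late decay of the lightest superparticle of the
minimal supersymmetric standard model (the MSSM-LSP).  This scenario
has so far been studied mainly for an MSSM-LSP near or below a TeV,
where big-bang nucleosynthesis (BBN) constrains it severely.  We show
that a thermal Higgsino of any mass from 4 TeV to 1.8 PeV can produce
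all the dark matter, with hierarchical neutrino masses and in agreement
with BBN, structure formation and the limit on dark radiation.
Degenerate sneutrinos suffice up to 35 TeV.  Beyond that mass we take
two sneutrinos to be light.  The heaviest neutrino mass then fixes the
lifetime of the Higgsino, while the lightest one fixes the dark-matter
density.  We also derive a lower bound on $\Neff$ which holds for every
sneutrino mass matrix and is saturated by this spectrum, so that no
other choice extends the range beyond a few PeV.  For a left-handed
slepton MSSM-LSP with a trilinear coupling of natural size, the allowed
range is 10 TeV to 0.6 PeV.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Supersymmetry with conserved $R$-parity supplies stable particles that
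can form the cold dark matter (CDM), whose density is now known to one
per cent~\cite{Planck}:
\begin{eqnarray}
  \Omega_{\rm DM}h^2 = 0.120\pm0.001 \,.
  \label{eq:omega}
\end{eqnarray}
The Higgs boson mass and the null searches at the LHC suggest, however,
that superparticles may lie far above a TeV.  A thermal relic neutralino
is then much too abundant, and we must ask what the dark matter can be
and how it is made.

Asaka, Ishiwata and Moroi proposed the right-handed sneutrino
$\tilde\nu_R$ of a theory with purely Dirac
neutrinos~\cite{AIM1,AIM2}.  Its Yukawa couplings are of order
$10^{-13}$, so it never thermalizes.  In Ref.~\cite{AIM2} they showed
that Eq.~(\ref{eq:omega}) can be explained by the decay, after
freeze-out, of the lightest superparticle of the minimal supersymmetric
standard model (the MSSM-LSP).  This is an example of superWIMP
production~\cite{superWIMP} in which the decay coupling is tied to the
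measured neutrino masses.  In minimal supergravity they found that
big-bang nucleosynthesis (BBN) excludes an MSSM-LSP much heavier than
1 TeV, and allows a stau only for degenerate neutrinos.  They remarked
that lighter sneutrinos could relax the mass bound.

Later work refined this picture.  Ref.~\cite{IKKM} computed the light
element abundances for Bino, left-handed sneutrino and stau parents.  It
noted that a left-handed sneutrino would have to weigh about 10 TeV for
its late decay to supply all the dark matter in the form of a 100 GeV
$\tilde\nu_R$.  Ref.~\cite{BBMS} found that, in the constrained MSSM
with hierarchical neutrinos, stau decay supplies only part of the dark
matter.  Scattering in the thermal bath was included in
Ref.~\cite{CKS}.  A Higgsino parent below a TeV, whose late decay is
negligible, appears in Ref.~\cite{GMM}, which also has small Majorana
masses.

A heavy parent faces a simple obstacle.  Its yield grows with its mass,
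so the sneutrino must become lighter, and it is soon too fast to be
cold.  In simplified models one compensates by increasing the decay
coupling~\cite{Decant}.  Here the neutrino masses do not leave that
freedom.

In this paper we show that the scenario nevertheless works up to the PeV
scale, three orders of magnitude above the range of Ref.~\cite{AIM2}.
Two facts are used.  First, a Higgsino or a left-handed slepton decays
to $\tilde\nu_R$ without electroweak symmetry breaking.  Its lifetime
therefore falls with its mass, and BBN gives a \emph{lower} bound on the
mass.  Second, there are three sneutrinos, so that the lifetime and the
dark-matter density can be controlled by different neutrino masses.  We
also show that the upper end of the resulting range cannot be raised
appreciably by any other sneutrino spectrum.

Some ingredients have appeared elsewhere.  A parent with two dark decay
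modes, one giving radiation and the other matter, was analyzed without
reference to a model by Hasenkamp and Kersten~\cite{HK}.  The
association of dark matter with the lightest neutrino is familiar from
the $\nu$MSM~\cite{nuMSM}, and was used in Ref.~\cite{GMM} to reduce
sneutrino production in the thermal bath.  Warm sneutrinos from
neutralino decay were discussed in Ref.~\cite{BBU}, and dark radiation
from sneutrino decay to a gravitino in Ref.~\cite{Ichikawa}.

The paper is organized as follows.  Sec.~\ref{sec:framework} defines the
model and our assumptions.  In Sec.~\ref{sec:production} we compute the
sneutrino abundance, impose the constraints from BBN, structure
formation and dark radiation, and check the lifetime of the dark matter.
Sec.~\ref{sec:conclusions} contains our conclusions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Framework}
\label{sec:framework}
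%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The field content is that of Ref.~\cite{AIM2}: the MSSM and three
singlet superfields, with lepton number conserved.  The relevant terms
are
\begin{eqnarray}
  W &\supset& y_{\alpha i}\,\hat H_u\cdot\hat L_\alpha\,\hat\nu^c_{Ri}
  + \mu_H\,\hat H_d\cdot\hat H_u \,,\\
  -{\cal L}_{\rm soft} &\supset& m_i^2|\tilde\nu_{Ri}|^2
  + \left(A_\nu y_{\alpha i} H_u\cdot\tilde L_\alpha\tilde\nu^c_{Ri}
  + {\rm h.c.}\right) ,~~~
\end{eqnarray}
where $\alpha=e,\mu,\tau$, and $i=1,2,3$ labels the sneutrino mass
eigenstates.  We treat the masses $m_i$ as free parameters.

The matrix $\kappa_{ij}=(y^\dagger y)_{ij}$ has eigenvalues
$m_{\nu k}^2/(v\sin\beta)^2$, with $v=174$ GeV.  Its trace $\kappa$ is
thus fixed by $\bar m^2=\sum_k m_{\nu k}^2$.  We take a normal
hierarchy with $\Delta m^2_{31}=2.51\times10^{-3}\eV^2$ and
$\Delta m^2_{21}=7.5\times10^{-5}\eV^2$~\cite{NuFit}.  Then
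$\bar m=0.051$ eV and
\begin{eqnarray}
  \kappa = \frac{\bar m^2}{v^2\sin^2\beta}
  = \frac{8.55\times10^{-26}}{\sin^2\beta} \,.
  \label{eq:kappa}
\end{eqnarray}
For numerical values we put $\sin\beta=1$.  These choices give the
longest Higgsino lifetime that oscillation data allow.\footnote{For
PeV-scale superparticles the Higgs boson mass prefers a small
$\tan\beta$, about 2--4~\cite{Bagnaschi}.  This increases $\kappa$ by
at most 25\%.}

We denote the MSSM-LSP by $X$ and its mass by $M\gg v$.  The other
superparticles, the gravitino and the second Higgs doublet are taken to
be at least a few times heavier.  In terms of the light Higgs doublet
$H$, the interactions that we need are
\begin{eqnarray}
  -{\cal L} &\supset& y_{\alpha i}\tilde\nu^c_{Ri}
  \left(\tilde H_u\cdot L_\alpha
  + {\cal A}\sin\beta\, H\cdot\tilde L_\alpha\right) + {\rm h.c.}
  \nonumber\\
  && +\,\kappa_{ij}\sin^2\beta\,|H|^2\,
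  \tilde\nu^{c*}_{Ri}\tilde\nu^c_{Rj} \,,
  \label{eq:int}
\end{eqnarray}
with ${\cal A}=A_\nu-\mu_H^*\cot\beta$.

We consider two choices of $X$.  The first is the Higgsino doublet, with
flavor-universal left-handed sleptons.  The second is the doublet
$\tilde L_\tau=(\tilde\nu_\tau,\tilde\tau_L)$, with a common larger mass
for the first two generations.  In the latter case we define
$a_\nu=|{\cal A}|/M$.  It will not matter which member of the doublet is
the lighter.

The thermal history is the standard one.  The reheating temperature
exceeds $M$, and the initial abundances of $\tilde\nu_R$ and of the
gravitino are negligible.  We work at leading order, and neglect
Planck-suppressed interactions and the running of $y$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Production of the right-handed sneutrinos}
\label{sec:production}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

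Sneutrinos are produced both after the freeze-out of $X$ and while the
superparticles are in chemical equilibrium.  We begin with the first
source.  The second is shown to be negligible in Sec.~\ref{sec:CE}.

\subsection{$\tilde\nu_R$ production via decay of a heavy doublet}
\label{sec:FO}

Let $r_i=m_i/M$.  A Higgsino decays to $\tilde\nu_{Ri}$ and a lepton.
The squared amplitude, summed over spins and lepton flavors, is
$\kappa_{ii}(M^2-m_i^2)$.  Every state of the doublet therefore has
\begin{eqnarray}
  \Gamma_i = \frac{\kappa_{ii}M}{32\pi}\,(1-r_i^2)^2 \,.
  \label{eq:GH}
\end{eqnarray}
A slepton decays to $\tilde\nu_{Ri}$ and a component of $H$, that is,
the Higgs boson or a longitudinal weak boson.  With
$\eta_i=|y_{\tau i}|^2\sin^2\beta$,
\begin{eqnarray}
  \Gamma_i = \frac{\eta_i a_\nu^2 M}{16\pi}\,(1-r_i^2) \,,
  \label{eq:GL}
\end{eqnarray}
which is the large-$M$ limit of the rates in Ref.~\cite{IKKM}.  In terms
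of the lepton mixing matrix,
$\eta\equiv\sum_i\eta_i=\sum_k|U_{\tau k}|^2m_{\nu k}^2/v^2$.  We use
$\eta=4.15\times10^{-26}$, the $k=3$ term for $|U_{\tau3}|^2=1/2$.

The lifetime obeys $\tau\ge\tau_0$, where $\tau_0$ is its value for
massless sneutrinos:
\begin{eqnarray}
  \tau_0 = \frac{1\TeV}{M}\times
  \left\{\begin{array}{ll}
    0.77\s & (\tilde H)\\
    0.80\s/a_\nu^2 & (\tilde L_\tau)
  \end{array}\right. .
  \label{eq:tau0}
\end{eqnarray}
The decay occurs long after freeze-out.  In contrast, the two-body rates
of the Bino and the right-handed stau used in Ref.~\cite{AIM2} carry an
extra factor of order $v^2/M^2$.

The yield of $X$ follows from the usual $s$-wave formula~\cite{KT},
\begin{eqnarray}
  Y_X &=& \sqrt{\frac{45}{\pi g_*}}\,
  \frac{x_F}{M_{\rm Pl}M\sigma_0}\,,\nonumber\\
  x_F &=& \ln\frac{0.038\,g_XM_{\rm Pl}M\sigma_0}{\sqrt{g_*x_F}}\,,
\end{eqnarray}
with $M_{\rm Pl}=1.22\times10^{19}$ GeV, and $g_X=8$ for $\tilde H$ or
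$4$ for $\tilde L_\tau$.  The gauge interactions give the effective
cross sections (see Refs.~\cite{ADG,MDM})
\begin{eqnarray}
  \sigma_0(\tilde H) &=&
  \frac{81g_2^4+12g_2^2g_1^2+43g_1^4}{2048\pi M^2}\,,\nonumber\\
  \sigma_0(\tilde L_\tau) &=&
  \frac{3g_2^4+6g_2^2g_1^2+g_1^4}{512\pi M^2}\,.
\end{eqnarray}
Eq.~(\ref{eq:omega}) corresponds to
$\xi\equiv\rho_{\rm DM}/s=4.37\times10^{-10}$ GeV.  We define $\R$ and
$M_*$ by
\begin{eqnarray}
  \R = \frac{MY_X}{\xi} = \frac{M^2}{M_*^2} \,.
  \label{eq:R}
\end{eqnarray}
Thus $\R$ is the factor by which a stable $X$ would be overabundant.

The scale $M_*$ depends only logarithmically on $M$.  Near $M=1$ TeV we
have $(g_2^2,g_1^2,g_*)\simeq(0.403,0.132,92)$, and near 1 PeV
$(0.363,0.144,107)$.  These give $M_*=1.09$ and $1.21$ TeV for the
Higgsino, and $0.53$ and $0.63$ TeV for the slepton.  We adopt the
constant values $M_*=1.1$ TeV and $0.5$ TeV.  Long-range forces, which
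are a small effect for a TeV Higgsino~\cite{Bottaro}, and further
annihilation channels can be absorbed in $M_*$.  At fixed $M$, a larger
$M_*$ weakens the constraints of Secs.~\ref{sec:BBN} and \ref{sec:LSS}.

Each decay yields one sneutrino.  With branching ratios
$B_i=\Gamma_i\tau$, the observed density is obtained when
\begin{eqnarray}
  \sum_i B_i r_i = \frac1\R \,.
  \label{eq:relic}
\end{eqnarray}
We use two solutions of this equation.

(I) \emph{Degenerate spectrum.}  All three sneutrinos have the mass
\begin{eqnarray}
  m_{\tilde\nu_R} = M_*^2/M \,.
  \label{eq:deg}
\end{eqnarray}

(II) \emph{Split spectrum.}  The dark matter is $\tilde\nu_{R1}$, with
$r_1\equiv r$ of order one.  It is the partner of the lightest neutrino,
so that $\kappa_{12}=\kappa_{13}=0$ and
$\kappa_{11}/\kappa=m_{\nu1}^2/\bar m^2$.  The other two sneutrinos are
light:
\begin{eqnarray}
  m_{2,3} \le 10^{-3}\,M_*^2/M \,.
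  \label{eq:light}
\end{eqnarray}
For a 1 PeV Higgsino this means $m_{2,3}\lesssim1$ MeV.  By
Eq.~(\ref{eq:R}) their rest mass is at most $10^{-3}$ of the dark
matter, one fifth of that of the ordinary neutrinos.
Eq.~(\ref{eq:relic}) then becomes $B_1=1/(r\R)$.  For $\R\gg1$,
Eqs.~(\ref{eq:GH}) and (\ref{eq:GL}) turn this into a condition on the
lightest neutrino mass:
\begin{eqnarray}
  m_{\nu1} &=& \frac{\bar m}{\sqrt r\,(1-r^2)}\,\frac{M_*}{M}
  \qquad(\tilde H)\,,
  \label{eq:mnu1}\\
  |U_{\tau1}|\,m_{\nu1} &=&
  \frac{v\sqrt\eta}{\sqrt{r(1-r^2)}}\,\frac{M_*}{M}
  \qquad(\tilde L_\tau)\,.
\end{eqnarray}
We take $r=1/2$ in the numerical examples.  Eq.~(\ref{eq:mnu1}) then
reads $m_{\nu1}=0.11\eV\,(1\TeV/M)$, which is 3 meV at 35 TeV and
0.1 meV at 1 PeV.  These are ordinary values for a hierarchical
spectrum.

In both cases $\tau=\tau_0$ to about one per cent in the mass range
found below.  The purpose of spectrum (II) is now apparent.  It lowers
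the dark-matter density through a branching ratio, without making the
dark matter light and without prolonging the life of $X$.

\subsection{Constraints from BBN}
\label{sec:BBN}

For $\tau\lesssim1$ sec, the danger is that injected hadrons convert
protons into neutrons and raise the helium fraction
$Y_p$~\cite{RenoSeckel}.  Let $E_{\rm vis}$ be the visible energy per
decay and $B_{\rm had}$ the hadronic branching ratio.  For
$0.063\s<\tau<0.39\s$, the fit given in Ref.~\cite{AIM2} to the results
of Ref.~\cite{KKM} is
\begin{eqnarray}
  B_{\rm had}E_{\rm vis}Y_X < 10^{-10.6}\GeV
  \left(\frac{\tau}{1\s}\right)^{-3.8} .
  \label{eq:KKM}
\end{eqnarray}
It corresponds to an allowed shift $\delta Y_p=0.0066$~\cite{BBMS}.  The
present measurement is $Y_p=0.2458\pm0.0013$, against a standard
prediction of $0.2467$~\cite{LBT}.  This leaves $\delta Y_p<0.0017$ at
$2\sigma$, and so we divide the right-hand side of Eq.~(\ref{eq:KKM}) by
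four.

To be conservative we set $B_{\rm had}=1$, even for the Higgsino, whose
two-body decay is leptonic.  With $E_{\rm vis}\le M/2$, a sufficient
condition is then
\begin{eqnarray}
  \R\left(\frac{\tau}{1\s}\right)^{3.8} < 0.0287 \,.
  \label{eq:BBN}
\end{eqnarray}
The left-hand side decreases as $M^{-1.8}$.  It equals $0.027$ for a
Higgsino of 4 TeV ($\R=13.2$, $\tau=0.196$ sec).  It has the same value
for a slepton of 10 TeV with $a_\nu=1$ ($\R=400$, $\tau=0.080$ sec).
These masses are the lower ends of our ranges.

At larger masses the lifetime leaves the domain of the fit, while
$E_{\rm vis}Y_X$ keeps growing.  We must check that the constraint does
not return.  Weak interactions relax the neutron fraction $f_n$ at the
rate~\cite{KT}
\begin{eqnarray}
  \lambda \simeq \frac{7\pi}{15}(1+3g_A^2)G_F^2|V_{ud}|^2T^5
  \simeq \frac{1.7}{\rm sec}\left(\frac{T}{\rm MeV}\right)^5 .~~
\end{eqnarray}
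This high-temperature form is adequate for the times $t\lesssim0.5$ sec
that matter here.  Since $t=0.738\s\,({\rm MeV}/T)^2$, we have
$\int_t^\infty\lambda\,dt'=(t_w/t)^{3/2}$ with $t_w\simeq0.65$ sec.  If
a decay at time $t$ causes $N$ net conversions, the shift of $f_n$ obeys
\begin{eqnarray}
  \frac{d\,\delta f_n}{dt} = -\lambda\,\delta f_n
  + \frac{NY_X}{Y_B}\,\frac{e^{-t/\tau}}{\tau} \,,
\end{eqnarray}
where $Y_B=8.7\times10^{-11}$ is the baryon yield.  With $u=t/\tau$ and
$z=t_w/\tau$, the surviving shift is
\begin{eqnarray}
  \delta f_n = \frac{Y_X}{Y_B}\int_0^\infty du\,N\,
  e^{-u-(z/u)^{3/2}} \,,
  \label{eq:dfn}
\end{eqnarray}
and $|\delta Y_p|\le2|\delta f_n|$.

As in Eq.~(\ref{eq:KKM}), let $N$ be proportional to $E_{\rm vis}$.  Its
time dependence is $t^{-\alpha}$ with $0\le\alpha\le3/2$.  The value
$0$ applies to nucleons, and $3/2$ to mesons, whose capture probability
follows the baryon density.  Let $n$ be the logarithmic derivative of
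Eq.~(\ref{eq:dfn}) with respect to $\tau$ at fixed $E_{\rm vis}Y_X$, and
let brackets denote the average with its integrand as weight.
Differentiating at fixed $t$ gives $n=\langle u\rangle-1$.  An
integration by parts, followed by Jensen's inequality, gives
\begin{eqnarray}
  n+\alpha = \frac32\left\langle(z/u)^{3/2}\right\rangle
  \ge \frac32\left(\frac{z}{n+1}\right)^{3/2} .
\end{eqnarray}
If $n\le2$, this requires $\frac32z^{3/2}\le\frac72\cdot3^{3/2}$, or
$z\le5.3$.  Hence $n>2$ whenever $\tau<0.1$ sec.  As $M$ increases,
$E_{\rm vis}Y_X$ grows only as $\tau^{-2}$, so the helium shift
decreases.  The region of Eq.~(\ref{eq:BBN}) overlaps with
$\tau<0.1$ sec, and all larger masses are therefore allowed.

For the upper part of the range we need no information about
hadronization.  Each conversion consumes a hadron, which costs at least
the energy $m_\pi$, so $|N|\le M/(2m_\pi)$.  Moreover,
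\begin{eqnarray}
  \min_{u>0}\left[\,0.9\,u+(z/u)^{3/2}\right] = 1.84\,z^{3/5}\,,
\end{eqnarray}
and the remaining factor $e^{-0.1u}$ integrates to 10.
Eq.~(\ref{eq:dfn}) then gives
\begin{eqnarray}
  |\delta f_n| \le 180\,\R\,\exp\left(-1.84\,z^{3/5}\right) .
  \label{eq:energy}
\end{eqnarray}
For $M\ge100$ TeV this is below $10^{-4}$, for the Higgsino and for the
slepton with $a_\nu=1$.  Refinements of the conversion rates, such as
those of Ref.~\cite{Bianco}, may thus shift the lower ends of our
ranges, but cannot affect the region above 100 TeV.

\subsection{Constraints from structure formation and dark radiation}
\label{sec:LSS}

A sneutrino is born with momentum $p_i=M(1-r_i^2)/2$ and then streams
freely.  The scale factor at $t=\tau$, relative to the present one,
is\footnote{We use $g_*=10.75$.  Another value multiplies
Eqs.~(\ref{eq:a}), (\ref{eq:v0}) and (\ref{eq:Neff}) by
$(g_*/10.75)^{-1/12}$, a change of at most 4\% here.}
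\begin{eqnarray}
  a(\tau) = 1.95\times10^{-10}\,(\tau/1\s)^{1/2} \,.
  \label{eq:a}
\end{eqnarray}
Since $a^2\propto t$, the exponential decay law gives
$\langle a^2\rangle=a^2(\tau)$ and
$\langle a\rangle=\frac{\sqrt\pi}{2}a(\tau)$.  The present
root-mean-square velocity of a massive sneutrino is therefore
\begin{eqnarray}
  v_0 = 0.98\times10^{-10}\left(\frac1{r_i}-r_i\right)
  \left(\frac{\tau}{1\s}\right)^{1/2} .
  \label{eq:v0}
\end{eqnarray}
The Lyman-$\alpha$ limit of 5.3 keV on the mass of thermal warm dark
matter~\cite{Irsic} corresponds to $v_0<1.46\times10^{-8}$.  The use of
this criterion for late decays was compared with the linear power
spectrum in Ref.~\cite{Decant}.

It is convenient to define
\begin{eqnarray}
  Q = \R\left(\frac{\tau_0}{1\s}\right)^{1/2}
  = \left(\frac{\tau_*}{1\s}\right)^{1/2}
  \left(\frac{M}{M_*}\right)^{3/2} ,
  \label{eq:Q}
\end{eqnarray}
where $\tau_*$ is the value of $\tau_0$ at $M=M_*$.  It is $0.70$ sec
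for the Higgsino and $1.6\s/a_\nu^2$ for the slepton.

For spectrum (I), $r_i=1/\R$ and $v_0=0.98\times10^{-10}Q$.  We need
$Q<150$, that is,
\begin{eqnarray}
  M < \left\{\begin{array}{ll}
    35\TeV & (\tilde H)\\
    12\TeV\times a_\nu^{2/3} & (\tilde L_\tau)
  \end{array}\right. .
  \label{eq:MI}
\end{eqnarray}

For spectrum (II) with $r=1/2$, and $M$ above these values,
Eq.~(\ref{eq:v0}) gives $v_0<4\times10^{-11}$.  The dark matter is then
cold by a wide margin, and Eq.~(\ref{eq:MI}) does not apply.  The price
is that the light sneutrinos act as radiation.

We now show that this price has to be paid for \emph{every} sneutrino
spectrum.  Let the $m_i$ and the flavor structure of $y$ be arbitrary,
and require only that dark matter is not overproduced.  A sneutrino
lighter than $X$ can decay only to another sneutrino, with an amplitude
of second order in $y$, and it survives until today.  Hence
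$\sum_iB_ir_i\le1/\R$.  Since $r_i^2\le r_i$, the mean momentum at birth
satisfies
\begin{eqnarray}
  \bar p = \frac M2\Big(1-\sum_iB_ir_i^2\Big)
  \ge \frac M2\Big(1-\frac1\R\Big) \,.
  \label{eq:pbar}
\end{eqnarray}
The energy of a particle is never less than its momentum, and all
momenta redshift in the same way.  After the decay, therefore,
\begin{eqnarray}
  \rho_{\tilde\nu_R} \ge
  \frac{\sqrt\pi}{2}\,\bar p\,Y_X\,s\,\frac{a(\tau)}{a} \,.
\end{eqnarray}
We evaluate this shortly before neutrino decoupling, where
$s=\frac{2\pi^2}{45}\,10.75\,T^3$, and divide by the energy density
$\frac{7\pi^2}{120}T^4$ of one neutrino species.  The result is
$\Neff\ge7.26\,\bar pY_X/T_\tau$, with
$T_\tau=0.859\MeV\,(\tau/1\s)^{-1/2}$.  Using Eqs.~(\ref{eq:R}) and
(\ref{eq:pbar}), and $\tau\ge\tau_0$, we arrive at
\begin{eqnarray}
  \Neff \ge 1.85\times10^{-6}\,Q\left(1-\frac1\R\right) .
  \label{eq:Neff}
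\end{eqnarray}
Spectrum (II) saturates this inequality up to relative corrections of
order $1/\R$.

For the Higgsino, a limit $\Neff^{\rm max}$ on the radiation density
thus implies
\begin{eqnarray}
  M &<& 1.8\PeV\left(\frac{\Neff^{\rm max}}{0.1}\right)^{2/3}
  \left(\frac{M_*}{1.1\TeV}\right)^{4/3}\nonumber\\
  &&\times\left(\frac{\kappa}{8.55\times10^{-26}}\right)^{1/3} .
  \label{eq:MII}
\end{eqnarray}
For the slepton the corresponding value is
$0.6\PeV\times a_\nu^{2/3}$.  Still heavier parents offer no escape.
They come to dominate the universe, half of their energy goes into
sneutrinos, and $\Neff$ exceeds one.

The combination of light elements, the cosmic microwave background and
baryon acoustic oscillations gives $\Neff<0.107$~\cite{GH}.  Spectrum
(II) satisfies it for Higgsino masses up to 1.8 PeV.  For an arbitrary
spectrum the sneutrinos need not remain relativistic until
recombination, and we should use the limit from BBN alone,
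$\Neff\lesssim0.4$~\cite{Yeh}.  Even then Eq.~(\ref{eq:MII}) excludes
Higgsinos above about 5 PeV.

The allowed ranges are collected in Table~\ref{tab:range}.  A stronger
limit on warm dark matter would only move the mass at which one has to
pass from (I) to (II).

\begin{table}[t]
\caption{Masses of the MSSM-LSP for which its late decay produces all
the dark matter, with hierarchical neutrinos.  The slepton entries are
for $a_\nu=1$.  Spectrum (II) is listed only where (I) fails.}
\label{tab:range}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Higgsino & $\tilde L_\tau$\\ \hline
$M_*$ & 1.1 TeV & 0.5 TeV\\
$\tau_*$ & 0.70 sec & 1.6 sec\\
Spectrum (I) & 4--35 TeV & 10--12 TeV\\
Spectrum (II) & 35 TeV--1.8 PeV & 12 TeV--0.6 PeV
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Lifetime of the dark matter}

In spectrum (II) the dark matter is not the lightest superparticle.
Decays between right-handed sneutrinos were noted in Ref.~\cite{CKS}.
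Here they are tied to the relic density, and we must check that they are
slow enough.

Higgsino exchange gives
$\tilde\nu_{R1}\to\tilde\nu_{Rj}L_\beta\bar L_\alpha$ with $j=2,3$.  Let
$x_{1,2}$ be the lepton energies in units of $m_1/2$.  For each isospin
component the spin sum is
\begin{eqnarray}
  |{\cal M}|^2 = |y_{\alpha1}y_{\beta j}|^2\,
  \frac{m_1^4(1-x_1)(1-x_2)}{(|\mu_H|^2-q^2)^2} \,,
\end{eqnarray}
where $q^2\le m_1^2$.  The rate is
$d\Gamma=m_1|{\cal M}|^2dx_1dx_2/(256\pi^3)$, and the integral of
$(1-x_1)(1-x_2)$ over the Dalitz region is $1/24$.  For the Higgsino
MSSM-LSP we sum over flavors and the two isospin components, and use
Eq.~(\ref{eq:mnu1}):
\begin{eqnarray}
  \Gamma_{L\bar L} \le
  \frac{\kappa_{11}\kappa\,Mr^5}{3072\pi^3(1-r^2)^2}
  = \frac{\kappa^2M_*^2}{3072\pi^3M}\,\frac{r^4}{(1-r^2)^4}\,.~~
\end{eqnarray}

The other mode is $\tilde\nu_{R1}\to\tilde\nu_{Rj}HH^\dagger$.  From
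Eq.~(\ref{eq:int}) its amplitude is, up to a phase,
\begin{eqnarray}
  c_j = \sin^2\beta\sum_\alpha y^*_{\alpha1}y_{\alpha j}
  \left(1-\frac{|{\cal A}|^2}{m_{\tilde L_\alpha}^2-q^2}\right) ,
  \label{eq:cj}
\end{eqnarray}
and $\Gamma_{HH}\le m_1\sum_j\max|c_j|^2/(256\pi^3)$.  With universal
sleptons $c_j$ is proportional to $\kappa_{1j}$ and vanishes.  In the
Higgsino case we thus obtain, for $r=1/2$,
\begin{eqnarray}
  \tau_{\rm DM} \ge 3.6\times10^{28}\s\times\frac{M}{1\TeV} \,,
  \label{eq:tauDM}
\end{eqnarray}
which exceeds $10^{30}$ sec wherever spectrum (II) is needed.

In the slepton case $\kappa_{1j}=0$ gives
$|c_j|^2\le\eta_1\eta_ja_\nu^4/(1-r^2)^2$.  With
$\eta_1=\eta/[\R r(1-r^2)]$ we find
\begin{eqnarray}
  \Gamma_{HH} \le
  \frac{\eta^2a_\nu^4M_*^2}{256\pi^3M(1-r^2)^3} \,.
\end{eqnarray}
For $a_\nu=1$ and $r=1/2$, the partial lifetime is at least
$5\times10^{27}\s\,(M/1\TeV)$.  The decay to a single Higgs boson adds a
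fraction $32\pi^2v^2/m_1^2<0.3$, and the leptonic mode adds less.  The
lifetime is therefore above $4\times10^{28}$ sec at $M=12$ TeV and above
$2\times10^{30}$ sec at 0.6 PeV.

Gamma-ray limits for two-body decays, which we take as a guide, are
about $10^{28}$ sec for dark matter between 1 TeV and
1 PeV~\cite{IMAA}.  They rise to about $10^{29}$ sec near
1 PeV~\cite{LHAASO}.  The Higgsino case passes easily.  The slepton case
also passes, by a factor of a few at its lower end.\footnote{If the
alignment $\kappa_{1j}=0$ is dropped in the Higgsino case, we may use
$|\kappa_{1j}|^2\le\kappa_{11}\kappa_{jj}$.  The contact term in
Eq.~(\ref{eq:cj}) then gives a partial lifetime of at least
$3\times10^{26}\s\,(M/1\TeV)$, comparable to the present limits.}

\subsection{Contribution from chemical equilibrium}
\label{sec:CE}

A particle $x$ in equilibrium, with $g_x$ states, produces the
yield~\cite{AIM1,Hall}
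\begin{eqnarray}
  Y_i^{\rm CE} = \frac{135\,g_x}{8\pi^3\cdot1.66\,g_*^{3/2}}\,
  \frac{M_{\rm Pl}\Gamma_{x\to i}}{m_x^2} \,.
\end{eqnarray}
For $x=X$ the same partial widths appear as in the late decay.  The
ratio of the two sources is then independent of $i$.  For $g_*\simeq110$
it is
\begin{eqnarray}
  \frac{Y_i^{\rm CE}}{B_iY_X} \simeq \frac1\R\times
  \left\{\begin{array}{ll}
    0.05 & (\tilde H)\\
    0.03\,a_\nu^2 & (\tilde L_\tau)
  \end{array}\right. .
\end{eqnarray}
This is below one per cent throughout Table~\ref{tab:range}.  Heavier
superparticles with $|{\cal A}|\lesssim m_x$ contribute at the same
order or less, because $\Gamma_x/m_x^2\propto1/m_x$.  Scatterings carry
an additional coupling constant.  The use of Eq.~(\ref{eq:relic}) is
thus justified.

\subsection{Other possibilities}

There is an intermediate spectrum that needs no adjustment of
$m_{\nu1}$.  Let $m_{\nu1}$ be negligible, let each sneutrino be aligned
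with a neutrino, and let only $\tilde\nu_{R3}$ be light.  The Higgsino
then decays to $\tilde\nu_{R2}$ with
$B_2\simeq\Delta m^2_{21}/\bar m^2=0.029$.  Eq.~(\ref{eq:relic}) gives
$r_2=1/(B_2\R)$, so that $v_0=0.98\times10^{-10}B_2Q$.  The limit of
35 TeV is raised by the factor $B_2^{-2/3}$, to 370 TeV.

The small masses in Eq.~(\ref{eq:light}) are stable against MSSM loops.
For superparticles of mass $m_S$, the correction to $m_{2,3}^2$ is of
order $\kappa m_S^2/(4\pi^2)$ times a logarithm.  This amounts to a few
keV in mass for $m_S=10$ PeV.  The small couplings $y_{\alpha1}$ are
protected by the chiral symmetry of $\hat\nu_{R1}$.  Generic gravity
mediation, however, does not give spectrum (II).  Supersymmetry breaking
must reach only one of the three singlets, and we have not constructed a
mediation sector that does this.

Finally, a Higgsino between 1.1 and 4 TeV may also be viable, since
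$B_{\rm had}=1$ overestimates its effect on BBN.  Deciding this requires
a calculation of the cascade of energetic leptons in the plasma.  Our
argument does not apply to the Bino or the right-handed stau, and the
limits of Refs.~\cite{AIM2,IKKM,BBMS} on those parents are unaffected.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have determined how heavy a Higgsino or left-handed slepton MSSM-LSP
can be if its late decay produces Dirac right-handed sneutrino dark
matter.  A thermal Higgsino works for every mass from 4 TeV to 1.8 PeV.
A left-handed slepton with $a_\nu=1$ works from 10 TeV to 0.6 PeV.
Neither case needs degenerate neutrinos, enhanced trilinear couplings,
late entropy production or fields beyond those of Ref.~\cite{AIM2}.

With degenerate sneutrinos, free streaming ends the Higgsino range at
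35 TeV.  A split spectrum raises this limit by a factor of fifty.  It is
also optimal, in the sense that it saturates Eq.~(\ref{eq:Neff}), which
holds for all sneutrino masses and mixings.  The numerical position of
the upper end relies on a leading-order freeze-out calculation, and
Eq.~(\ref{eq:MII}) shows how corrections to $M_*$ would move it.

Although the superparticles are beyond the reach of colliders, the
scenario can be tested.  For a Higgsino of 1 PeV and a sneutrino of
500 TeV, the lightest neutrino mass is $1.1\times10^{-4}$ eV, the parent
lives for $8\times10^{-4}$ sec, and $\Neff=0.04$.  An improved limit on
$\Neff$ will lower the maximal mass as its two-thirds power.  Near
35 TeV, degenerate sneutrinos would appear as warm dark matter.  In the
slepton case the decay of the dark matter may be within reach of
gamma-ray observations.  The observation of neutrinoless double-beta
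decay would rule out the framework.

\begin{thebibliography}{99}

\bibitem{Planck}
N.~Aghanim {\it et al.} (Planck Collaboration),
Astron.\ Astrophys.\ {\bf 641}, A6 (2020).

\bibitem{AIM1}
T.~Asaka, K.~Ishiwata and T.~Moroi,
Phys.\ Rev.\ D {\bf 73}, 051301 (2006).

\bibitem{AIM2}
T.~Asaka, K.~Ishiwata and T.~Moroi,
Phys.\ Rev.\ D {\bf 75}, 065001 (2007) [hep-ph/0612211].

\bibitem{superWIMP}
L.~Covi, J.~E.~Kim and L.~Roszkowski,
Phys.\ Rev.\ Lett.\ {\bf 82}, 4180 (1999);
J.~L.~Feng, A.~Rajaraman and F.~Takayama,
Phys.\ Rev.\ Lett.\ {\bf 91}, 011302 (2003).

\bibitem{IKKM}
K.~Ishiwata, M.~Kawasaki, K.~Kohri and T.~Moroi,
Phys.\ Lett.\ B {\bf 689}, 163 (2010) [arXiv:0912.0781].

\bibitem{BBMS}
S.~Banerjee, G.~B\'elanger, B.~Mukhopadhyaya and P.~D.~Serpico,
JHEP {\bf 07}, 095 (2016) [arXiv:1603.08834].

\bibitem{CKS}
K.-Y.~Choi, J.~Kim and O.~Seto, arXiv:1808.00764.

\bibitem{GMM}
A.~Ghosh, T.~Mondal and B.~Mukhopadhyaya, arXiv:1807.04964.

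\bibitem{Decant}
Q.~Decant, J.~Heisig, D.~C.~Hooper and L.~Lopez-Honorez,
JCAP {\bf 03}, 041 (2022) [arXiv:2111.09321].

\bibitem{HK}
J.~Hasenkamp and J.~Kersten,
JCAP {\bf 08}, 024 (2013) [arXiv:1212.4160].

\bibitem{nuMSM}
T.~Asaka, S.~Blanchet and M.~Shaposhnikov,
Phys.\ Lett.\ B {\bf 631}, 151 (2005).

\bibitem{BBU}
F.~Borzumati, T.~Bringmann and P.~Ullio, hep-ph/0701007.

\bibitem{Ichikawa}
K.~Ichikawa, M.~Kawasaki, K.~Nakayama, M.~Senami and F.~Takahashi,
hep-ph/0703034.

\bibitem{NuFit}
I.~Esteban {\it et al.},
JHEP {\bf 12}, 216 (2024) [arXiv:2410.05380].

\bibitem{Bagnaschi}
E.~Bagnaschi, G.~F.~Giudice, P.~Slavich and A.~Strumia,
JHEP {\bf 09}, 092 (2014).

\bibitem{KT}
E.~W.~Kolb and M.~S.~Turner, {\it The Early Universe}
(Addison-Wesley, 1990).

\bibitem{ADG}
N.~Arkani-Hamed, A.~Delgado and G.~F.~Giudice,
Nucl.\ Phys.\ B {\bf 741}, 108 (2006).

\bibitem{MDM}
M.~Cirelli, N.~Fornengo and A.~Strumia,
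Nucl.\ Phys.\ B {\bf 753}, 178 (2006);
M.~Cirelli, A.~Strumia and M.~Tamburini,
Nucl.\ Phys.\ B {\bf 787}, 152 (2007).

\bibitem{Bottaro}
S.~Bottaro {\it et al.},
Eur.\ Phys.\ J.\ C {\bf 82}, 992 (2022) [arXiv:2205.04486].

\bibitem{RenoSeckel}
M.~H.~Reno and D.~Seckel, Phys.\ Rev.\ D {\bf 37}, 3441 (1988).

\bibitem{KKM}
M.~Kawasaki, K.~Kohri and T.~Moroi,
Phys.\ Rev.\ D {\bf 71}, 083502 (2005).

\bibitem{LBT}
E.~Aver {\it et al.}, arXiv:2601.22238.

\bibitem{Bianco}
S.~Bianco, J.~Frerick, M.~Hufnagel and K.~Schmidt-Hoberg,
arXiv:2605.26824.

\bibitem{Irsic}
V.~Ir\v si\v c {\it et al.}, Phys.\ Rev.\ D {\bf 96}, 023522 (2017).

\bibitem{GH}
S.~Goldstein and J.~C.~Hill, arXiv:2603.13226.

\bibitem{Yeh}
T.-H.~Yeh, J.~Shelton, K.~A.~Olive and B.~D.~Fields,
JCAP {\bf 10}, 046 (2022);
T.-H.~Yeh {\it et al.}, arXiv:2601.22239.

\bibitem{IMAA}
K.~Ishiwata, O.~Macias, S.~Ando and M.~Arimoto, arXiv:1907.11671.

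\bibitem{LHAASO}
Z.~Cao {\it et al.} (LHAASO Collaboration),
Phys.\ Rev.\ Lett.\ {\bf 129}, 261103 (2022) [arXiv:2210.15989].

\bibitem{Hall}
L.~J.~Hall, K.~Jedamzik, J.~March-Russell and S.~M.~West,
JHEP {\bf 03}, 080 (2010).

\end{thebibliography}

\end{document}
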